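# Continuity of Chatterjee's correlation from the portmanteau theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ansari and Fuchs proved that Chatterjee's coefficient $\xi$ is continuous under weak convergence of Markov products together with range convergence of the marginals. We prove this theorem in full generality, with arbitrary atoms, using only inclusion–exclusion, bounded convergence and two textbook facts on weak convergence. The proof shows that range convergence matters only through the probability of a tie. We then show that this hypothesis is sharp, and give a direct proof of their companion criterion for convergence of Markov products.

## 1. The theorem and earlier work

Let $Y$ be a non-degenerate real random variable with law $\mu$, distribution function $F$ and quantile function $F^{-1}$. Let $X$ be a random vector. The coefficient of [DSS, C, AC] is

$$
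\xi(Y,X)=\frac{\int \operatorname{Var}\big(P(Y\ge y\mid X)\big)\,\mu(dy)}{\int \operatorname{Var}\big(\mathbf 1_{\{Y\ge y\}}\big)\,\mu(dy)} .
$$

Let $Y'$ be such that $Y$ and $Y'$ are conditionally i.i.d. given $X$. The law of $(Y,Y')$ is called the *Markov product*. Objects attached to a pair $(Y_n,X_n)$ carry the index $n$, and $\Rightarrow$ denotes weak convergence.

**Theorem 1** (Ansari–Fuchs [AF, Theorem 2.2]). *Let $Y_n,Y$ be non-degenerate, and let $X_n,X$ be random vectors of arbitrary, possibly different, dimensions. Suppose that*

- *(i) $(Y_n,Y_n')\Rightarrow (Y,Y')$;*
- *(ii) $F_n(F_n^{-1}(t))\to F(F^{-1}(t))$ for almost every $t\in(0,1)$.*

*Then $\xi(Y_n,X_n)\to\xi(Y,X)$.*

**The known proof.** The difficulty comes from the atoms of $\mu$. The proof in [AF] starts from a representation of $\xi$ in [AF2, Proposition 2.5] and transfers (ii) to left limits by [AR, Lemma 2.17]. It then passes to copulas by Sklar's theorem and the extension of subcopulas. It proves that these copulas converge on $\overline{\operatorname{Ran}F}\times\overline{\operatorname{Ran}F}$ by a case distinction on the points of that set. Finally it makes the convergence uniform by the Arzelà–Ascoli theorem, and integrates.

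I know of no other proof of the full statement. The later stability results of Ansari and Wiesel [AW] use optimal transport distances between conditional laws and treat $\xi$ for uniform marginals.

**What is new.** Section 2 is a complete proof of Theorem 1. It needs no copulas, no compactness argument, no case distinction and no lemma from the papers above. Its idea is that $\{\max(y,y')<z\}$ and $\{\min(y,y')<z\}$ are both open, so neither probability can jump up in the limit. The sum of the two probabilities depends only on the marginal law and converges by (ii). Hence both converge.

The remaining sections are supplements and are not needed for Theorem 1.

- Section 3 shows that (ii) is the weakest possible hypothesis on the marginals, and that it is automatic when $F$ is continuous.
- Section 4 treats [AF, Theorem 3.1], a sufficient condition for (i) that is also presented there as a main result. We avoid the theorems of Sweeting and Sethuraman on which its original proof rests, and point out a proviso that its statement needs.

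## 2. Proof of Theorem 1

We use two facts about probability measures on Euclidean spaces [B, Theorems 2.1 and 2.8].

- If $\pi_n\Rightarrow\pi$ and $G$ is open, then $\liminf\pi_n(G)\ge\pi(G)$ (the portmanteau theorem).
- If $\pi_n\Rightarrow\pi$ and $\rho_n\Rightarrow\rho$, then $\pi_n\otimes\rho_n\Rightarrow\pi\otimes\rho$.

Take $W,Z\sim\mu$ such that $(Y,Y')$, $W$ and $Z$ are independent, and put

$$
a=P\big(\max(Y,Y')<Z\big),\qquad b=P\big(\max(Y,W)<Z\big),\qquad c=P(Y<Z).
$$

Define $W_n,Z_n,a_n,b_n,c_n$ in the same way.

**Step 1: a formula for $\xi$.** Passing to complements does not change the variances, and $E[P(Y<y\mid X)^2]=P(Y<y,\,Y'<y)$. Therefore

$$
\begin{aligned}
\operatorname{Var}\big(P(Y\ge y\mid X)\big)&=P(Y<y,\,Y'<y)-P(Y<y)^2,\\
\operatorname{Var}\big(\mathbf 1_{\{Y\ge y\}}\big)&=P(Y<y)-P(Y<y)^2 .
\end{aligned}
$$

Integrating against $\mu$ gives

$$
\xi(Y,X)=\frac{a-b}{c-b}. \tag{1}
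$$

Here $c-b$ is the denominator of $\xi$, which is positive because $Y$ is non-degenerate. So it suffices to show that $(a_n,b_n,c_n)\to(a,b,c)$.

**Step 2: $c_n\to c$.** We have

$$
1-c=P(Z\le Y)=E\,F(Y)=\int_0^1F(F^{-1}(t))\,dt, \tag{2}
$$

and likewise for $c_n$. Apply (ii) and bounded convergence.

**Step 3: $a_n\to a$ and $b_n\to b$.** By (i) and independence, $(Y_n,Y_n',W_n,Z_n)\Rightarrow(Y,Y',W,Z)$. By inclusion–exclusion,

$$
P\big(\min(Y,Y')<Z\big)=2c-a,
$$

and likewise with the index $n$. The sets $\{\max(y,y')<z\}$ and $\{\min(y,y')<z\}$ are open, so

$$
\liminf a_n\ge a\qquad\text{and}\qquad \liminf\,(2c_n-a_n)\ge 2c-a .
$$

Since $c_n\to c$, the second inequality says that $\limsup a_n\le a$. Thus $a_n\to a$. The same argument with $W$ in place of $Y'$ gives $b_n\to b$. ∎

*Positivity of the denominator.* This is part of $\xi$ being well defined, but we record a proof for later use. Symmetry in $Z$ and $W$, followed by Jensen's inequality for $P(Y<Z\mid Y)$, gives

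$$
c-b=P(Y<Z\le W)\ \ge\ \tfrac12P(Y<Z,\,Y<W)\ \ge\ \tfrac12P(Y<Z)^2 . \tag{3}
$$

This holds for every i.i.d. triple $Y,Z,W$, and the right side is positive unless their law is degenerate.

*Credit.* Formula (1) is the representation of [AF2], rederived and written with an independent threshold $Z$. That device is common in work on $\xi$; see for example [LH]. Observations like Step 2 appear, for another coefficient, in [FLL, Propositions 3.2 and 3.3]. The squeeze in Step 3 follows the pattern of the classical derivation of dominated convergence from Fatou's lemma.

## 3. Hypothesis (ii) is sharp

The proof used (ii) only to obtain $c_n\to c$. Define the tie probability

$$
\tau(\mu)=\sum_y\mu(\{y\})^2=P(Y=Z)=1-2c .
$$

Weak convergence together with convergence of $\tau$ is convergence in the weak atomic topology of Ethier and Kurtz [EK2].

**Theorem 2.** *Let $\mu_n,\mu$ be non-degenerate laws on $\mathbb R$ with $\mu_n\Rightarrow\mu$. The following are equivalent.*

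- *(a) Condition (ii) holds.*
- *(b) $\tau(\mu_n)\to\tau(\mu)$.*
- *(c) $\xi(Y_n,X_n)\to\xi(Y,X)$ for all pairs that satisfy (i) and have $Y_n\sim\mu_n$ and $Y\sim\mu$.*

*All three hold if $\mu$ has no atoms.*

**Proof.** Section 2 shows that (a) implies (b) and that (b) implies (c). The diagonal of $\mathbb R^2$ is closed, so the portmanteau theorem gives

$$
\limsup\tau(\mu_n)\le\tau(\mu). \tag{4}
$$

This proves (b) when $\mu$ has no atoms. Below we use the standard fact that $\mu_n\Rightarrow\mu$ implies $F_n^{-1}\to F^{-1}$ almost everywhere.

*(b) implies (a).* Put $r_n=F_n\circ F_n^{-1}$ and $r=F\circ F^{-1}$. If $F_n^{-1}(t)\to F^{-1}(t)$ and $y>F^{-1}(t)$, then

$$
\limsup r_n(t)\le\limsup F_n(y)\le F(y).
$$

Letting $y\downarrow F^{-1}(t)$ shows that $\limsup r_n\le r$ almost everywhere, so $\int_0^1(r_n-r)^+\to0$. By (b) and (2), also $\int_0^1(r_n-r)\to0$. Hence $r_n\to r$ in $L^1$. Since the functions are nondecreasing, for $0<\delta<t$ we get

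$$
\liminf r_n(t)\ \ge\ \lim\frac1\delta\int_{t-\delta}^t r_n\ \ge\ r(t-\delta).
$$

As $r$ is continuous almost everywhere, (a) follows.

*(c) implies (b).* Let $U$ be uniform on $(0,1)$, and set

$$
Y_n=F_n^{-1}(U),\qquad X_n=X=Y=F^{-1}(U).
$$

Then $Y'=Y$ and $\xi(Y,X)=1$. We have $Y_n\to Y$ almost surely. Since $(Y_n',Y)$ has the law of $(Y_n,Y)$, also $Y_n'\to Y$ in probability. Thus (i) holds, and (c) and (1) give

$$
P(Y_n<Z_n\le Y_n')=c_n-a_n=\big(1-\xi(Y_n,X_n)\big)(c_n-b_n)\to0 .
$$

Realize $(Z_n,Z)$ as a copy of $(Y_n,Y)$ independent of $(Y_n,Y_n',Y)$. Let $y$ be an atom of $\mu$, and let $\nu_{n,y}$ be the law of $Y_n$ given $Y=y$. Given $Y=Z=y$, the variables $Y_n,Z_n,Y_n'$ are i.i.d. with law $\nu_{n,y}$. So (3) yields

$$
P(Y_n<Z_n\le Y_n')\ \ge\ \tfrac18\,\mu(\{y\})^2\big(1-\tau(\nu_{n,y})\big)^2 .
$$

Hence $\tau(\nu_{n,y})\to1$ for every atom $y$. Summing over the atoms and using dominated convergence,

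$$
\tau(\mu_n)=P(Y_n=Z_n)\ \ge\ \sum_y\mu(\{y\})^2\,\tau(\nu_{n,y})\ \longrightarrow\ \tau(\mu).
$$

Together with (4), this proves (b). ∎

## 4. The criterion for convergence of Markov products

Now let $X_n,X$ take values in $\mathbb R^p$, and let $V\subset\mathbb R^p$ be open with $P(X\in V)=1$. Fix regular conditional laws $K_n(x)$ of $Y_n$ given $X_n=x$. Then $L_n(x)=K_n(x)\otimes K_n(x)$ is the conditional law of $(Y_n,Y_n')$. Write $K_nu(x)=\int u\,dK_n(x)$, and similarly $L_nw(x)$.

A sequence of functions $(g_n)$ is *asymptotically equicontinuous* on $V$ if

$$
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{|x'-x|\le\delta}|g_n(x')-g_n(x)|=0\qquad\text{for every }x\in V.
$$

Let $C_b$ denote the bounded continuous complex functions. A class in $C_b$ is *convergence determining* if, for probability measures $\pi_n,\pi$, convergence $\int u\,d\pi_n\to\int u\,d\pi$ for all its members $u$ implies $\pi_n\Rightarrow\pi$. For such classes $\mathcal U_1\subset C_b(\mathbb R)$ and $\mathcal U_2\subset C_b(\mathbb R^2)$, Theorem 3.1 of [AF] asserts that the following are equivalent.

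- **(A)** $(Y_n,X_n)\Rightarrow(Y,X)$, and $(K_nu)$ is asymptotically equicontinuous on $V$ for all $u\in\mathcal U_1$.
- **(B)** $(Y_n,Y_n',X_n)\Rightarrow(Y,Y',X)$, and $(L_nw)$ is asymptotically equicontinuous on $V$ for all $w\in\mathcal U_2$.

The proof there uses [Sw, Theorem 4] twice, together with [Se, Lemmas 3 and 4]. It passes through $K_n(x)\Rightarrow P(Y\in\cdot\mid X=x)$ for every $x\in V$, which entails tightness of $(K_n(x))_n$. The equicontinuity clause of (B) does need a proviso, as the following example shows.

**Example.** Let $V=(0,1)\cup(2,3)$, and let $X,Y$ be independent and uniform on $(0,1)$. With probability $1-1/n$, let $(Y_n,X_n)$ be distributed as $(Y,X)$. Otherwise let $X_n$ be uniform on $(2,3)$, with $K_n(x)=\frac12(\delta_x+\delta_n)$ there. Then (A) holds with $\mathcal U_1=C_b(\mathbb R)$. But for $w(y,y')=\sin(yy')$ and $x\in(2,3)$,

$$
L_nw(x)=\tfrac14\big(\sin(x^2)+2\sin(nx)+\sin(n^2)\big).
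$$

No choice of versions makes this sequence asymptotically equicontinuous. So (B) fails with $\mathcal U_2=C_b(\mathbb R^2)$.

Adding the constant $1$ and complex conjugates to $\mathcal U_1$ does not affect (A). We assume this has been done.

**Theorem 3.**

- *(a) For every $\mathcal U_1$, condition (A) implies $(Y_n,Y_n',X_n)\Rightarrow(Y,Y',X)$.*
- *(b) The class $\mathcal U_2=\{u(y)v(y'):u,v\in\mathcal U_1\}$ is convergence determining, and for this class (A) and (B) are equivalent.*
- *(c) If $(K_n(x))_n$ is tight for each $x\in V$, then (A) and (B) are equivalent for arbitrary $\mathcal U_1$ and $\mathcal U_2$.*

Part (a) is the assertion used in the applications in [AF], and it needs no proviso. Part (b) includes the usual classes of characters $e^{i\langle t,\cdot\rangle}$. Part (c) covers every case in which the argument of [AF] applies. A result related to (a), under a common modulus of continuity, is in [BSGM, Section 5].

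We use the theorems of Lévy, Skorokhod and Prokhorov, and the following standard lemma (compare [EK1, Proposition 3.4.6]).

**Lemma 4.** *Let $\mathcal U\subset C_b(\mathbb R^k)$ and $\mathcal H\subset C_b(\mathbb R^l)$ be convergence determining, contain $1$, and be closed under conjugation. Then the products $u(s)h(t)$ with $u\in\mathcal U$ and $h\in\mathcal H$ are convergence determining.*

**Proof.** Suppose that

$$
E[u(S_n)h(T_n)]\to E[u(S)h(T)] \tag{5}
$$

for all $u\in\mathcal U$ and $h\in\mathcal H$. Let $h\ge1$ be a real function in the span of $\mathcal H$. The probability measures $A\mapsto E[\mathbf 1_A(S_n)h(T_n)]/E\,h(T_n)$ converge on $\mathcal U$, hence weakly, to the corresponding measure for $(S,T)$. So (5) holds for this $h$ and all $u\in C_b$.

Every member of $\mathcal H$ is a linear combination of such functions $h$, so (5) holds on $C_b\times\mathcal H$. Exchanging the roles of the two factors extends it to $C_b\times C_b$. Lévy's continuity theorem gives $(S_n,T_n)\Rightarrow(S,T)$. ∎

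**Proof of Theorem 3.** (a) Fix $u\in\mathcal U_1$ and put $g_n=K_nu$. By Lemma 4, it suffices to show that $E[u(Y_n')h(Y_n,X_n)]\to E[u(Y')h(Y,X)]$ for all $h\in C_b(\mathbb R^{1+p})$. By conditional independence, this reads

$$
E\big[g_n(X_n)\,h(Y_n,X_n)\big]\to E\big[E[u(Y)\mid X]\,h(Y,X)\big]. \tag{6}
$$

Only the laws of the pairs enter (6). By Skorokhod's representation theorem we may assume that $(Y_n,X_n)\to(Y,X)$ almost surely.

The $g_n$ are uniformly bounded. So any subsequence has a further subsequence along which they converge on a countable dense subset of $V$. Along it, asymptotic equicontinuity makes $g_n(x)$ Cauchy for every $x\in V$. The limit $g$ is bounded and Borel, and $g_n(x_n)\to g(x)$ whenever $x_n\to x\in V$. By bounded convergence, the left side of (6) tends to $E[g(X)h(Y,X)]$ along this subsequence, for every $h$.

If $h$ depends on $x$ alone, the left side of (6) equals $E[u(Y_n)h(X_n)]$, which tends to $E[u(Y)h(X)]$. Hence $g(X)=E[u(Y)\mid X]$ almost surely. Since the initial subsequence was arbitrary, (6) follows.

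(b) The class is convergence determining by Lemma 4. For $w(y,y')=u(y)v(y')$ we have $L_nw=K_nu\cdot K_nv$. Products of uniformly bounded, asymptotically equicontinuous sequences are asymptotically equicontinuous. With part (a), this shows that (A) implies (B). For the converse, take marginals and $v=1$.

(c) By part (a), it suffices to show that the two equicontinuity clauses are equivalent. A failure of either clause is witnessed by a test function, indices $n_k\uparrow\infty$ and points $x_k\to x\in V$, such that the integrals at $x_k$ and at $x$ stay a fixed distance apart. By tightness we may assume that $K_{n_k}(x)\Rightarrow\kappa$ for some probability measure $\kappa$. Then $L_{n_k}(x)\Rightarrow\kappa\otimes\kappa$.

Since the classes are convergence determining, the clause in (A) gives $K_{n_k}(x_k)\Rightarrow\kappa$, and the clause in (B) gives $L_{n_k}(x_k)\Rightarrow\kappa\otimes\kappa$. These two conclusions are equivalent, by taking products or marginals. So if one clause holds, the other has no witness of failure. ∎
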